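\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wi}{\widetilde}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A binomial series for generalized Bergman kernels]
{Exponential decay of generalized Bergman kernels by a binomial series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the off-diagonal exponential estimate of
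Kordyukov, Ma and Marinescu for the generalized Bergman kernel on a
symplectic manifold of bounded geometry. The Bergman projection is written
as a binomial series in one wave operator. The terms of the series decrease
geometrically and their propagation grows linearly, which gives the
estimate. No exponential weights, perturbed resolvents or contour integrals
are needed. The same series yields the formula for the kernel on a Galois
covering and the exponential localization of the kernel.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $(X,\omega)$ is a connected symplectic manifold of dimension
$2n$ with a complete Riemannian metric $g^{TX}$, distance $d$ and volume
form $dv_X$. We are given a Hermitian line bundle $L$ and a Hermitian
vector bundle $E$ over $X$, with Hermitian connections whose curvatures are
$R^L$ and $R^E$, and we assume $\frac{i}{2\pi}R^L=\omega$. Define
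$J_0$, $J$ and $\tau$ by
\[
\omega(u,v)=g^{TX}(J_0u,v),\qquad J=J_0(-J_0^2)^{-1/2},\qquad
\tau=-\pi\operatorname{Tr}[J_0J].
\]
The data are required to have bounded geometry: the injectivity radius is
positive, and the Riemann tensor, $R^L$, $R^E$ and $J$ are bounded together
with each of their covariant derivatives. We also require
\[
\mu_0:=\inf_{0\neq u\in TX}\frac{iR^L(u,Ju)}{|u|^2}>0 .
\]

Write $\nabla$ for the connection on $L^p\otimes E$, $p\geq1$. The
\textbf{\emph{renormalized Bochner-Laplacian}}
\begin{equation}\label{e:Delta}
\Delta_p=\nabla^*\nabla-p\tau
\end{equation}
is essentially self-adjoint on $\cC^\infty_c(X,L^p\otimes E)$ because $X$
is complete \cite{BMS}, and its closure is denoted by the same symbol. The
definition of the Bergman kernel starts from a constant $C_L>0$ such that
\begin{equation}\label{e:gap}
\sigma(\Delta_p)\subset[-C_L,C_L]\cup[2p\mu_0-C_L,+\infty)
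\quad\text{for all }p\geq1 .
\end{equation}
Such a constant exists by the work of Guillemin and Uribe \cite{GU} and of
Ma and Marinescu \cite[Corollary 1.2]{MM02}, \cite[Lemma 1]{MM15}; the form
\eqref{e:gap} is recorded in \cite[Theorem 1.1]{KMM}. We fix any $C_L$ with
this property. The two intervals in \eqref{e:gap} are disjoint exactly when
$p>C_L/\mu_0$.

Let $P_{\mathcal H_p}$ be the spectral projection of $\Delta_p$ for the
interval $[-C_L,C_L]$. Its Schwartz kernel $P_p(x,x')$ with respect to
$dv_X$ is the \textbf{\emph{generalized Bergman kernel}} \cite{MM08}. For a
kernel $K$, we write $|K(x,x')|_{\cC^k}$ for the sum of the norms at
$(x,x')$ of its covariant derivatives of order at most $k$. Our aim is a
short proof of the following theorem of Kordyukov, Ma and Marinescu
\cite[Theorem 1.2]{KMM}.

\begin{thm}\label{t:main}
There are a constant $c>0$, depending only on $C_L$ and $\mu_0$, and
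constants $C_k>0$, $k\in\NN$, such that
\begin{equation}\label{e:main}
\big|P_p(x,x')\big|_{\cC^k}\leq C_k\,p^{n+\frac k2}\,
e^{-c\sqrt p\,d(x,x')}
\end{equation}
for all $k\in\NN$, all $x,x'\in X$ and all $p>C_L/\mu_0$. If $X$ is
compact, this holds for all $p\geq1$.
\end{thm}

The statement in \cite{KMM} does not display a lower bound on $p$, but the
proof there is for large $p$. On a non-compact manifold some lower bound is
necessary, as Remark~\ref{r:small} shows.

Estimates of this kind on $\mathbb C^n$ go back to Christ \cite{Christ},
Delin \cite{Delin} and Lindholm \cite{Lindholm}. Ma and Marinescu
\cite{MM15} proved \eqref{e:main} for the projection onto the kernel of the
spin$^c$ Dirac operator by letting time tend to infinity in the heat
semigroup. That argument needs the low spectrum to be $\{0\}$, which is not
the case for $\Delta_p$. The proof in \cite{KMM}, extended to
Bochner-Schr\"odinger operators in \cite{Kor22}, constructs smoothed
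distance functions depending on $p$, conjugates $\Delta_p$ by their
exponentials, estimates the conjugated resolvent in all Sobolev norms by
iterated commutators, and integrates over a contour. The shortest earlier
argument known to us is that of Faure \cite[Section 7]{Faure}, which applies
to general connection Laplacians with a spectral gap. It carries out the
method of Combes and Thomas \cite{CT} for quadratic forms and bounded
Lipschitz weights, and then passes to pointwise bounds by localized elliptic
estimates. Both proofs have to control a non-self-adjoint perturbation of
the operator.

Here the operator is never perturbed. Put $H_p=(\Delta_p+C_L)/p$. For a
suitable $r>0$ independent of $p$, we have the identity
\begin{equation}\label{e:series}
P_{\mathcal H_p}=\frac12+\Big(T-\frac12\Big)\sum_{j=0}^\infty
\binom{2j}{j}\big(T-T^2\big)^j,\qquad
T=\bigg(\frac{\sin\big(r\sqrt{H_p}\big)}{r\sqrt{H_p}}\bigg)^{\!2}.
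\end{equation}
By the gap, the $j$-th term has norm at most $\theta^j$ for some
$\theta<1$. By finite propagation speed, its kernel vanishes at $(x,x')$
unless $j$ is at least of the order of $\sqrt p\,d(x,x')$. These two remarks
give \eqref{e:main}. Apart from the spectral theorem, the argument uses only
two textbook facts about the single operator $H_p$: the elliptic estimate
and finite propagation speed. We include their proofs in the form needed.
No result of \cite{KMM} is used once $C_L$ has been fixed.

The ingredients of \eqref{e:series} are known. Polynomial approximation is
the standard way to prove decay for functions of banded matrices \cite{DMS},
including gapped spectral projections \cite{BBR}. The binomial expansion of
the sign function is classical in matrix analysis
\cite[Chapter 5]{Higham}. The use of the wave equation to estimate kernels
is due to Cheeger, Gromov and Taylor \cite{CGT}, and a gap is combined with
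a propagation bound to obtain exponential decay for quantum lattice systems
in \cite{HK}. In \cite[Proposition 1.2]{MM08}, $P_{\mathcal H_p}$ is already
approximated by functions of $\Delta_p$ with finite propagation, up to
arbitrary powers of $1/p$. Our contribution is the observation that $T$
can play the role of the banded matrix, and that its decay at high energy
also takes care of all derivatives of the kernel.

The series also gives the covering formula \cite[Theorem 1.3]{KMM}. Earlier
versions of this formula are in \cite{MM15} and \cite{LZ}.

\begin{thm}\label{t:covering}
Suppose that $X$ is compact, and let $\pi:\wi X\to X$ be a Galois covering
with group $\Gamma$. Let $\wi P_p$ be the generalized Bergman kernel of the
lifted data. For all sufficiently large $p$,
\begin{equation}\label{e:covering}
\sum_{\gamma\in\Gamma}\wi P_p(\gamma x,x')=P_p(\pi(x),\pi(x')),
\qquad x,x'\in\wi X .
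\end{equation}
\end{thm}

Section~\ref{s:prelim} contains the two standard lemmas. In
Section~\ref{s:proof} we derive \eqref{e:series} and prove
Theorems~\ref{t:main} and~\ref{t:covering}. Section~\ref{s:local} shows that
$P_p$ depends only on the local geometry, up to an exponentially small
error.

\section{Preliminaries on elliptic estimates and the wave equation}
\label{s:prelim}

By \eqref{e:Delta} and \eqref{e:gap},
\[
H_p=\frac1p(\Delta_p+C_L)=\frac1p\nabla^*\nabla+V_p\geq0,
\qquad V_p=\frac{C_L}{p}-\tau .
\]
We denote the $L^2$ norm and the operator norm by $\|\cdot\|$. Constants
called $C$ may depend on $k$, but not on $p$ or on points of $X$.

\subsection{Kernels of functions of the Laplacian}
The first lemma is the usual consequence of rescaling by $\sqrt p$; compare
\cite[Lemma 2]{MM15}.

\begin{lemma}\label{l:kernel}
Let $k,m\in\NN$ with $2m>n+k+1$. There is $C>0$ such that, for every
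$p\geq1$ and every Borel function $\varphi$ on $\sigma(H_p)$ for which the
supremum below is finite, $\varphi(H_p)$ has a kernel of class $\cC^k$ and
\[
\big|\varphi(H_p)(x,x')\big|_{\cC^k}\leq C\,p^{n+\frac k2}
\sup_{\lambda\in\sigma(H_p)}(1+\lambda)^{2m}|\varphi(\lambda)|,
\qquad x,x'\in X .
\]
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ smaller than the injectivity radius. Take normal
coordinates on the ball $B(x,\varepsilon)$, and trivialize $L$ and $E$ by
parallel transport along rays from $x$. By bounded geometry, the metric
coefficients $g_{ij},g^{ij}$, the connection coefficients
$\Gamma^L_j,\Gamma^E_j$ and the function $\tau$ are bounded with all
derivatives, uniformly in $x$ \cite{Eichhorn}. Also $\Gamma^L_j(0)=0$.

Now use the chart $Z\mapsto\exp_x(Z/\sqrt p)$, $|Z|<\varepsilon$. In it, the
metric $pg^{TX}$ and the connection $\nabla$ have the coefficients
\[
g_{ij}(Z/\sqrt p)\qquad\text{and}\qquad
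\sqrt p\,\Gamma^L_j(Z/\sqrt p)+p^{-1/2}\,\Gamma^E_j(Z/\sqrt p),
\]
which are bounded with all derivatives, uniformly in $x$ and $p$. Since
$\frac1p\nabla^*\nabla$ is the Bochner-Laplacian for $pg^{TX}$, the operator
$(1+H_p)^m$ is uniformly elliptic on the fixed ball $|Z|<\varepsilon$, with
coefficients bounded in the same sense. The interior elliptic estimate and
the Sobolev embedding $W^{2m,2}\subset\cC^{k+1}$ in dimension $2n$
\cite[Chapters 4 and 5]{Taylor} therefore bound the derivatives of order
$\leq k+1$ of a section $s$ at $Z=0$ by a uniform constant times the sum of
the $L^2(dZ)$ norms of $s$ and $(1+H_p)^ms$ on the ball.

Apply this to $s=Gu$, where $G=(1+H_p)^{-m}$ and $u\in L^2$. As
$\|G\|\leq1$, and $pg^{TX}$ has volume form $p^n dv_X$, we get
\begin{equation}\label{e:sobolev}
|\nabla^j(Gu)(x)|\leq C\,p^{(n+j)/2}\|u\|,\qquad 0\leq j\leq k+1 .
\end{equation}
Define $A_x:L^2\to(L^p\otimes E)_x$ by $A_xu=(Gu)(x)$. By \eqref{e:sobolev}
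and Taylor's formula, $x\mapsto A_x$ is of class $\cC^k$ for the operator
norm, and $\|\nabla^jA_x\|\leq Cp^{(n+j)/2}$ for $j\leq k$. Since $G$ is
self-adjoint, $Gs=\int_XA_{x'}^*s(x')\,dv_X(x')$ for $s\in\cC^\infty_c$.
Write $\varphi(H_p)=GSG$ with $S=(1+H_p)^{2m}\varphi(H_p)$. Then
$\varphi(H_p)$ has the kernel $A_xSA_{x'}^*$. Its derivatives
$(\nabla^iA_x)S(\nabla^jA_{x'})^*$, $i+j\leq k$, are bounded by
$Cp^{n+k/2}\|S\|$, and $\|S\|$ is at most the supremum in the statement.
\end{proof}

\subsection{Finite propagation speed}
Put $W_p(t)=\sin(t\sqrt{H_p})/\sqrt{H_p}$. The second lemma is classical
\cite{Chernoff,CGT}.

\begin{lemma}\label{l:wave}
If $s\in\cC^\infty_c(X,L^p\otimes E)$ and $t\geq0$, then $W_p(t)s$ is smooth
and vanishes at all points $x$ with $\sqrt p\,d(x,\supp s)>t$.
\end{lemma}

\begin{proof}
By the spectral theorem, $u(t)=W_p(t)s$ is a smooth function of $t$ with
values in every $\Dom H_p^m$, and
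\[
\ddot u+H_pu=0,\qquad u(0)=0,\qquad \dot u(0)=s .
\]
By elliptic regularity, $u$ is smooth on $\RR\times X$. Since $\cC_c^\infty$
is a core for $H_p$, the map $\nabla:\Dom H_p\to L^2$ is continuous, and
$\frac1p\langle\nabla v,\nabla w\rangle=\langle(H_p-V_p)v,w\rangle$ whenever
$v\in\Dom H_p$ and $w,\nabla w\in L^2$.

Let $\rho=\sqrt p\,d(\cdot,\supp s)$, so that $|d\rho|\leq\sqrt p$ almost
everywhere. Choose a smooth nondecreasing function $\chi$ that is zero on
$(-\infty,0]$, positive on $(0,\infty)$ and constant on $[1,\infty)$. Set
\[
\mathcal E(t)=\int_X\chi(\rho-t)\,e\,dv_X,\qquad
e=|\dot u|^2+\tfrac1p|\nabla u|^2+|u|^2 .
\]
Differentiating, and integrating by parts with $v=u$ and
$w=\chi(\rho-t)\dot u$, we find
\[
\mathcal E'(t)=-\int_X\chi'(\rho-t)
\Big(e+\frac2p\re\langle\nabla u,d\rho\otimes\dot u\rangle\Big)dv_X
+2\re\int_X\chi(\rho-t)(1-V_p)\langle u,\dot u\rangle\,dv_X .
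\]
The bracket is nonnegative by the Cauchy--Schwarz inequality, so
$\mathcal E'\leq\sup|1-V_p|\,\mathcal E$. Since $\mathcal E(0)=0$, we have
$\mathcal E(t)=0$ for all $t\geq0$. Thus $u(t)=0$ where $\rho>t$.
\end{proof}

\section{Proof of the main results}\label{s:proof}

Let $p_0$ be the least integer greater than $C_L/\mu_0$, and put
$a=2C_L/p_0$ and $b=2\mu_0$. Then $a<b$, and for $p\geq p_0$ the inclusion
\eqref{e:gap} gives
\[
\sigma(H_p)\subset\Sigma:=[0,a]\cup[b,+\infty),\qquad
P_{\mathcal H_p}=\one_{[0,a]}(H_p).
\]

\subsection{The binomial series}
The function $(\sin\xi/\xi)^2$ decreases from $1$ to $0$ on $[0,\pi]$ and is
at most $\pi^{-2}$ for $\xi\geq\pi$. So it takes the value $\frac12$ at
exactly one point $\xi_0>0$. Fix $r>0$ with $r\sqrt a<\xi_0<r\sqrt b$, and
define, for $\lambda\geq0$,
\[
f(\lambda)=\bigg(\frac{\sin(r\sqrt\lambda)}{r\sqrt\lambda}\bigg)^{\!2},
\qquad q=4f(1-f)=1-(2f-1)^2 .
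\]
Then $0\leq f\leq1$, with $f>\frac12$ on $[0,a]$ and $f<\frac12$ on
$[b,+\infty)$. Hence $0\leq q<1$ on $\Sigma$. As $q$ is continuous and
$q(\lambda)\leq4/(r^2\lambda)$, there are $\theta\in(0,1)$ and $B>0$ such
that
\begin{equation}\label{e:q}
q(\lambda)\leq\theta,\qquad(1+\lambda)\,q(\lambda)\leq B
\qquad\text{for }\lambda\in\Sigma .
\end{equation}
The binomial series for $(1-q)^{-1/2}$ now gives, on $\Sigma$,
\begin{equation}\label{e:scalar}
\one_{[0,a]}=\frac12+\frac{f-\frac12}{|2f-1|}
=\frac12+\frac{f-\frac12}{\sqrt{1-q}}
=\frac12+\Big(f-\frac12\Big)\sum_{j=0}^\infty\beta_jq^j,
\qquad\beta_j=4^{-j}\binom{2j}{j}\leq1 .
\end{equation}
Evaluated at $H_p$, this is \eqref{e:series}. For $N\geq1$, split
\eqref{e:scalar} as $\one_{[0,a]}=Q_N+R_N$, where
\[
Q_N=\frac12+\Big(f-\frac12\Big)\sum_{j<N}\beta_jq^j,\qquad
R_N=\Big(f-\frac12\Big)\sum_{j\geq N}\beta_jq^j .
\]

\begin{prop}\label{p:split}
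Let $p\geq p_0$, and let $k,m$ be as in Lemma~\ref{l:kernel}.
\begin{enumerate}
\item[(i)] The Schwartz kernel of $Q_N(H_p)$ is supported in the set
$\sqrt p\,d(x,x')\leq(4N-2)r$.
\item[(ii)] If $N\geq2m$, then
$|R_N(H_p)(x,x')|_{\cC^k}\leq Cp^{n+\frac k2}\theta^N$ on $X\times X$, with
$C$ independent of $N$ and $p$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The operator $Q_N(H_p)$ is a polynomial of degree $2N-1$ in
$f(H_p)=r^{-2}W_p(r)^2$. By Lemma~\ref{l:wave}, each factor $W_p(r)$
preserves $\cC_c^\infty$ and enlarges supports by at most $r/\sqrt p$.

(ii) By \eqref{e:q}, for $\lambda\in\Sigma$,
\[
(1+\lambda)^{2m}|R_N(\lambda)|
\leq\frac{(1+\lambda)^{2m}q(\lambda)^N}{1-\theta}
\leq\frac{B^{2m}\,\theta^{N-2m}}{1-\theta}.
\]
Apply Lemma~\ref{l:kernel}.
\end{proof}

\subsection{Proof of Theorems~\ref{t:main} and~\ref{t:covering}}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Define $c>0$ by $\theta=e^{-4rc}$. Given $k$, fix $m$ with $2m>n+k+1$. For
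$p\geq p_0$ and $x,x'\in X$, let $N$ be the integer part of
$\sqrt p\,d(x,x')/(4r)$. We claim that
\begin{equation}\label{e:claim}
|P_p(x,x')|_{\cC^k}\leq Cp^{n+\frac k2}\theta^N .
\end{equation}
If $N<2m$, this is Lemma~\ref{l:kernel} for $\varphi=\one_{[0,a]}$. If
$N\geq2m$, then by Proposition~\ref{p:split}(i) the kernels of
$P_{\mathcal H_p}$ and $R_N(H_p)$ agree near $(x,x')$, and \eqref{e:claim}
is Proposition~\ref{p:split}(ii). Since
$\theta^N\leq\theta^{-1}e^{-c\sqrt p\,d(x,x')}$, this proves \eqref{e:main}.

If $X$ is compact, the finitely many kernels $P_p$ with $1\leq p<p_0$ are
smooth on a compact manifold, so they satisfy \eqref{e:main} after $C_k$ is
enlarged.
\end{proof}

\begin{rem}\label{r:small}
For non-compact $X$, \eqref{e:main} can fail for small $p$. Let $X=\RR^2$
with its standard structures, so that $\tau=2\pi$, and let $E=L^*$. Then
$\Delta_1=-\partial_1^2-\partial_2^2-2\pi$ acts on functions. For any $C_L$
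satisfying \eqref{e:gap}, $P_{\mathcal H_1}$ is the Fourier multiplier by
the indicator function of the disc $|\xi|^2\leq C_L+2\pi$. This multiplier
is discontinuous, so its convolution kernel is not integrable and cannot
decay exponentially. On the other hand, the proof above applies, with
suitable $a$ and $b$, to any single $p<p_0$ for which the spectrum in
$[-C_L,C_L]$ is at positive distance from the rest.
\end{rem}

From here on we also use uniqueness for the wave equation. A smooth solution
of $\ddot u+H_pu=0$ that has compact support over bounded time intervals is
determined by $u(0)$ and $\dot u(0)$, because the nonnegative energy
$\|\dot u\|^2+\langle H_pu,u\rangle$ is conserved.

\begin{proof}[Proof of Theorem~\ref{t:covering}]
Enlarging $C_L$ does not change the projections for large $p$, so we may
assume that \eqref{e:gap} holds on both $X$ and $\wi X$. Balls of radius $R$
in $\wi X$ have volume at most $Ce^{KR}$ and contain at most $Ce^{KR}$
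points of any orbit, for some $K>0$ \cite{Milnor}. Let $p\geq p_0$ satisfy
$c\sqrt p>K$. By Theorem~\ref{t:main}, the series in \eqref{e:covering}
converges locally uniformly.

Let $\pi_*$ denote summation over the fibres of $\pi$; it is bounded on
$L^1$. Take a smooth compactly supported section $s$ on $\wi X$. By
Lemma~\ref{l:wave}, $\pi_*\wi W_p(t)s$ is a smooth solution of the wave
equation on $X$, so it equals $W_p(t)\pi_*s$. Therefore
\[
\pi_*\,Q_N(\wi H_p)s=Q_N(H_p)\,\pi_*s .
\]
The section $(Q_{N+1}-Q_N)(\wi H_p)s$ has $L^2$ norm at most
$\theta^N\|s\|$, and its support has volume $O(e^{4KrN/\sqrt p})$. Its $L^1$
norm is thus $O(e^{-4rcN+2KrN/\sqrt p})$, which is summable in $N$. Hence
$Q_N(\wi H_p)s$ converges to $\wi P_{\mathcal H_p}s$ in $L^1$ as well as in
$L^2$, and $\pi_*\wi P_{\mathcal H_p}s=P_{\mathcal H_p}\pi_*s$. This says
that the two continuous sides of \eqref{e:covering} have the same integral
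against every $s(x')$.
\end{proof}

\section{Localization of the kernel}\label{s:local}

The exponential remainder in the full off-diagonal expansion of \cite{KMM}
rests on a comparison of $P_p$ with the kernel of a local model
\cite[Theorem 4.1]{KMM}. We do not reprove the expansion, but the comparison
follows at once from Proposition~\ref{p:split}.

Let $Y$ be a second manifold with data as in the Introduction, and let
$P_p^Y$ be its generalized Bergman kernel. The proofs above use $\mu_0$ only
through \eqref{e:gap}. After increasing $C_L$ and decreasing $\mu_0$, we may
therefore assume that \eqref{e:gap} holds on both manifolds.

\begin{thm}\label{t:local}
Suppose that a ball $B(x_0,2\varepsilon)\subset X$ is identified with an open
subset of $Y$, compatibly with the metrics, bundles and connections. Then,
for $k\in\NN$, $p\geq p_0$ and $x,x'\in B(x_0,\varepsilon)$,
\[
\big|P_p(x,x')-P^Y_p(x,x')\big|_{\cC^k}
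\leq C_k\,p^{n+\frac k2}e^{-c\varepsilon\sqrt p},
\]
where $C_k$ depends only on $k$, $C_L$, $\mu_0$ and the bounds on the two
geometries.
\end{thm}

\begin{proof}
Let $N$ be the integer part of $\varepsilon\sqrt p/(4r)$. If $N<2m$, apply
Lemma~\ref{l:kernel} to each kernel. Otherwise, let $s$ be smooth with
compact support in $B(x_0,\varepsilon)$. By Lemma~\ref{l:wave}, all the waves
used to compute $Q_N(H_p)s$ stay in a compact subset of
$B(x_0,2\varepsilon)$. They solve the wave equation on $Y$ too, so
$Q_N(H_p)s=Q_N(H_p^Y)s$ by uniqueness. On $B(x_0,\varepsilon)^2$, the
difference $P_p-P^Y_p$ is therefore the kernel of $R_N(H_p)$ minus that of
$R_N(H^Y_p)$. Proposition~\ref{p:split}(ii) bounds both.
\end{proof}

\end{document}
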